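\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eR}{\mathbb R}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Vtyp}{\Vcal_{\text{typ}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\oP}{o_{\Pee}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inr}{inr}
\DeclareMathOperator{\outr}{outr}
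\DeclareMathOperator{\meanw}{meanw}
\DeclareMathOperator{\width}{width}

\begin{document}

\title{The width and the second-order shape of the typical\\ Poisson-Voronoi cell in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Irlbeck, Kabluchko and M\"uller found the limits of the inradius, outradius, diameter and mean width of the normalized typical Poisson-Voronoi cell as the dimension $d$ tends to infinity, and conjectured that the width has a limit too. We prove this conjecture, with limit $3/2$. With probability tending to one, the cell is thinnest exactly in the direction of the nearest neighbour of its nucleus.

We also determine all five parameters up to an error of $o(1/d)$, and we obtain two limit laws. The width has Gumbel fluctuations of order $d^{-1}$, and the inradius has Gaussian fluctuations of order $d^{-3/2}$.
\end{abstract}

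\section{Introduction and statement of results}

Let $\Zcal$ be a homogeneous Poisson point process on $\eR^d$ with intensity $\lambda>0$. The {\em typical cell} of the associated Voronoi tessellation is the random polytope
$$ \Vtyp := \{ x\in\eR^d : \norm{x}\leq\norm{x-z} \text{ for all } z\in\Zcal\}. $$
See~\cite{SW} for background. Writing $\kappa_d$ for the volume of the unit ball, we work with the normalized cell
$$ \Vcal := (\lambda\kappa_d)^{1/d}\cdot\Vtyp . $$
Its law does not depend on $\lambda$: it is the typical cell for the intensity $1/\kappa_d$.

Alishahi and Sharifitabar~\cite{AS} showed that the volume of the typical cell concentrates as $d\to\infty$, and H\"ormann et al.~\cite{HHRT} studied its expected face numbers. The main theorem of Irlbeck, Kabluchko and M\"uller~\cite{IKM} states that the inradius, outradius, diameter and mean width of $\Vcal$ tend in probability to $1/2$, $1$, $2$ and $2$.\footnote{The statements in~\cite{IKM} are written with a division by $(\lambda\kappa_d)^{1/d}$. They are proved for $\lambda\kappa_d=1$, and scaling gives the normalization used here.} For the width they proved that, with probability tending to one,
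$$ 1.0557\ldots-o(1) = \frac{2\sqrt5}{2+\sqrt5}-o(1)\leq \width(\Vcal)\leq \frac32+o(1). $$
They conjectured that the width converges to a constant. They also asked for rates of convergence and for non-trivial limit distributions.

Our main result settles the conjecture and gives sharp rates for all five parameters. We write $\oP(1)$ for a quantity that tends to zero in probability as $d\to\infty$.

\begin{theorem}\label{thm:main}
As $d\to\infty$, we have
\begin{align}
\width(\Vcal) &= \frac32+\frac{\ln d-1}{d}-\frac{\Lambda_d}{2d}, \label{eq:width}\\
\inr(\Vcal) &= \frac12+\frac{\ln d-1}{2d}+\frac{N_d}{d^{3/2}}, \label{eq:inr}\\
\meanw(\Vcal) &= 2+\frac{2\,(\ln d-1+\oP(1))}{d}, \label{eq:meanw}\\
\diam(\Vcal) &= 2+\frac{2\,(\ln d+\ln\ln d-\ln4+\oP(1))}{d}, \label{eq:diam}\\
\outr(\Vcal) &= 1+\frac{\ln d+\ln\ln d-\ln2+\oP(1)}{d}. \label{eq:outr}
\end{align}
Here $\Lambda_d$ converges in distribution to the Gumbel law with distribution function $\exp(-e^{-x})$, and $N_d$ converges in distribution to the standard normal law.
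\end{theorem}

An error of $o(1/d)$ is exactly what is needed to compare volumes. For instance, \eqref{eq:meanw}--\eqref{eq:outr} say that
$$ \left(\tfrac12\meanw(\Vcal)\right)^d\sim \frac de,\qquad \left(\tfrac12\diam(\Vcal)\right)^d\sim \frac{d\ln d}{4},\qquad \outr(\Vcal)^d\sim\frac{d\ln d}{2} $$
in probability. Similarly, the largest ball inside $\Vcal$ has about $d/e$ times the expected volume of the largest such ball centred at the nucleus.

We can also identify the direction in which the cell is thinnest. Let $Z_1$ be the point of $\Zcal$ nearest to the origin.

\begin{theorem}\label{thm:direction}
With probability tending to one as $d\to\infty$, the width of $\Vcal$ is attained in the directions $\pm Z_1/\norm{Z_1}$ and in no others.
\end{theorem}

The following estimate for the support function $h(u):=\max_{x\in\Vcal}\ip ux$ is used for both the width and the mean width. We set
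$$ t_d := (d/e)^{1/d} = 1+\frac{\ln d-1}{d}+O\left(\frac{\ln^2d}{d^2}\right). $$

\begin{proposition}\label{prop:support}
There is an absolute constant $\eta>0$ such that, for every fixed $\eps>0$ and any deterministic unit vector $u$,
$$ \Pee\big(h(u)\geq t_de^{\eps/d}\big)\xrightarrow[d\to\infty]{}0 \qquad\text{and}\qquad \sup_{\eps\leq x\leq\eta d} e^{4x}\cdot\Pee\big(h(u)<t_de^{-x/d}\big)\xrightarrow[d\to\infty]{}0 . $$
\end{proposition}

In related work, Calka, D'Errico and Enriquez~\cite{CDE} found the tail of the distance from the nucleus to the farthest vertex in fixed dimension. Calka and Dadoun~\cite{CD} studied the support function of a different high-dimensional model, the convex hull of Poisson points in a ball.

The lower bound on the width starts from an idea that~\cite{IKM} uses to count faces: the expected number of tuples of Poisson points with a given shape is governed by the $d$-th power of the volume they span. The new step is deterministic. If all small sets of points span volume at least one, then the width cannot have a local minimum below $3/2$ (Lemma~\ref{lem:det}).

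For the support function and the inradius we rewrite the problem as a system of Gaussian linear inequalities, much as for the spherical perceptron~\cite{Gardner,Stojnic}. We then apply conic integral geometry in the manner of~\cite{ALMT,MT}. The way in which we transfer a central limit theorem through the conic Steiner formula is due to Goldstein, Nourdin and Peccati~\cite{GNP}.

\section{Notation and preliminaries}

From now on $\lambda=1/\kappa_d$, so that $\Vcal=\Vtyp$. We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls, and $\mu:=\vol/\kappa_d$ for the intensity measure of $\Zcal$. Thus $\mu(B(x,r))=r^d$. We abbreviate ``with probability tending to one as $d\to\infty$'' to {\em whp}, and we always assume that $d$ is large.

For $z\neq0$ we put $\hat z:=z/\norm z$ and
$$ H_z:=\{x:\ip xz\leq\norm z^2/2\}. $$
Then $\Vcal=\bigcap_{z\in\Zcal}H_z$, and $x\notin H_z$ if and only if $z\in B(x,\norm x)$. Almost surely $\Vcal$ is a polytope, and each of its vertices lies on exactly $d$ of the hyperplanes $\partial H_z$.

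For a convex body $Q$ and $u\in S^{d-1}$ let
$$ w(u,Q):=\max_{x,x'\in Q}\ip{u}{x-x'}. $$
The {\em width} of $Q$ is the minimum of $w(\cdot,Q)$. The {\em mean width} is its average under the uniform probability measure $\sigma$ on $S^{d-1}$. The {\em inradius} is the radius of a largest ball inside $Q$, and the {\em outradius} is the radius of the smallest ball containing $Q$. As in~\cite{IKM}, these balls may have any centre.

A spherical cap of angular radius $\theta<\arccos\sqrt{2/d}$ has $\sigma$-measure between $\frac16$ and $\frac12$ times $\sin^{d-1}\theta/(\sqrt d\cos\theta)$; see~\cite[Lemma 2.1]{Brieden}. In particular,
\begin{equation}\label{eq:cap}
\text{a cap of angular radius $d^{-1/2+o(1)}$ has measure } \exp\left[-(\tfrac12+o(1))\,d\ln d\right].
\end{equation}

For a list $I$ of $k$ vectors, $D(I)$ is the $k$-dimensional volume of the parallelepiped they span, with $D(\emptyset):=1$. We have $D(I,J)\leq D(I)D(J)$, and orthogonal projections do not increase $D$. If $x\in\partial H_{z_i}$ for $i=1,\dots,k$, then $z_i=x+v_i$ with $\norm{v_i}=\norm x$. Expanding $z_1\wedge\dots\wedge z_k$ leaves at most $k+1$ non-zero terms, so that
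\begin{equation}\label{eq:onsphere}
D(z_1,\dots,z_k)\leq(k+1)\norm x^k .
\end{equation}

We write $\Gamma_k$ for a sum of $k$ independent standard exponentials and $\chi^2_k$ for a chi-squared variable with $k$ degrees of freedom, where $\chi_0^2:=0$. We use two facts from conic integral geometry. The first is the Gaussian Steiner formula~\cite[Section 3.2]{MT}. The second combines the Crofton formula with the interlacing inequality~\cite[(5.10) and Proposition 5.9]{ALMT}.

\begin{lemma}[\cite{ALMT,MT}]\label{lem:conic}
Let $C\subseteq\eR^n$ be a closed convex cone that is not a linear subspace. Let $K$ be a random variable with $\Pee(K=j)=v_{n-j}(C)$, where $v_0(C),\dots,v_n(C)$ are the conic intrinsic volumes.
\begin{enumerate}
\item If $g$ is standard Gaussian in $\eR^n$, then $\dist(g,C)^2$ has the mixed law $\chi^2_K$.
\item If $L$ is a uniformly random linear subspace of dimension $m$, with $1\leq m<n$, then
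$$ \Pee(K\leq m-1)\leq\Pee(L\cap C\neq\{0\})\leq\Pee(K\leq m). $$
\end{enumerate}
\end{lemma}

Finally, recall that pointwise convergence of convex functions is locally uniform. We use this in the following form.

\begin{lemma}\label{lem:convex}
Suppose that random convex functions $f_d$ on $(0,\infty)$ converge pointwise in probability to a function $\psi$ with a unique minimizer $\tau_*$. Then $\inf f_d\to\psi(\tau_*)$ in probability. Moreover, for each $\gamma>0$, whp the infimum is attained within distance $\gamma$ of $\tau_*$.
\end{lemma}

\section{Proofs}

\subsection{The outradius and the diameter}

The upper bounds rest on a Gamma-type result in the spirit of M{\o}ller and Zuyev~\cite{MZ}.

\begin{lemma}\label{lem:gamma}
For a deterministic $u\in S^{d-1}$, the variable $h(u)^d$ is stochastically dominated by $\Gamma_d$, and $h(u)^d+h(-u)^d$ is stochastically dominated by $\Gamma_{2d}$.
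\end{lemma}

\begin{proof}
We prove the second claim. For the first, omit everything that refers to $-u$.

By isotropy, $\ip{\pm u}{\cdot}$ almost surely has a unique maximizer $x^\pm$ on $\Vcal$, which is a vertex. Let $J$ be the set of $z\in\Zcal$ for which $\partial H_z$ contains $x^+$ or $x^-$. Then $|J|\leq2d$. Put
$$ U:=B(x^+,\norm{x^+})\cup B(x^-,\norm{x^-}). $$
This set contains the balls $B(x^\pm,h(\pm u))$, which lie on opposite sides of $u^\perp$. Hence $\mu(U)\geq h(u)^d+h(-u)^d$.

Call a tuple $(z_1,\dots,z_j)$ {\em admissible} if $\ip{\pm u}{\cdot}$ has a unique maximizer $x^\pm$ on $\bigcap_iH_{z_i}$ and each $\partial H_{z_i}$ contains $x^+$ or $x^-$. Define $U$ for such a tuple by the formula above. Up to null events, a tuple of points of $\Zcal$ enumerates $J$ exactly when it is admissible and its set $U$ contains no point of $\Zcal$. By the Mecke formula,
$$ \Pee(|J|=j,\ \mu(U)\in\mathrm da)=\frac{1}{j!}\,e^{-a}\,M_j(\mathrm da), $$
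where $M_j([0,a])$ is the $\mu^{\otimes j}$-measure of the admissible tuples with $\mu(U)\leq a$. Admissibility is invariant under dilations, so $M_j([0,a])=a^jM_j([0,1])$. Thus, given $|J|=j$, the variable $\mu(U)$ has the law of $\Gamma_j$.
\end{proof}

\begin{lemma}\label{lem:upper}
For every fixed $\eps>0$, whp
$$ \max_{x\in\Vcal}\norm x^d<(\tfrac12+\eps)\,d\ln d \qquad\text{and}\qquad (\tfrac12\diam(\Vcal))^d<(\tfrac14+\eps)\,d\ln d. $$
\end{lemma}

\begin{proof}
Let $\theta:=(d\ln d)^{-1/2}$, so that $\cos^d\theta\to1$. We use the Chernoff bound $\Pee(\Gamma_k\geq L)\leq e^{-L}(eL/k)^k$ for $L\geq k$. If $k\leq 2d$ and $L$ is of order $d\ln d$, the right-hand side is $e^{-(1+o(1))L}$.

Let $R^d=(\frac12+\eps)d\ln d$. If $\Vcal$ has a point of norm at least $R$, then $h\geq R\cos\theta$ on a cap of radius $\theta$. By Markov's inequality, Fubini's theorem, Lemma~\ref{lem:gamma} and~\eqref{eq:cap}, this has probability at most
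$$ \exp\left[(\tfrac12+o(1))d\ln d\right]\cdot\Pee(\Gamma_d\geq R^d\cos^d\theta)=o(1). $$

Now let $R^d=(\frac14+\eps)d\ln d$. If $\diam(\Vcal)\geq2R$, then $h(v)+h(-v)\geq2R\cos\theta$ for all $v$ in a cap of radius $\theta$. By convexity, $h(v)^d+h(-v)^d\geq2R^d\cos^d\theta$ on this cap. We conclude as before, with $\Gamma_{2d}$ in place of $\Gamma_d$.
\end{proof}

\begin{proofof}{\eqref{eq:diam} and \eqref{eq:outr}}
It remains to match the bounds of Lemma~\ref{lem:upper}. Let $\theta:=(\ln d)/\sqrt d$. Choose $P\subseteq S^{d-1}$ maximal subject to $P=-P$ and to all angles between its points being at least $\theta$. The caps of radius $\theta$ around its points cover the sphere, so $|P|\geq\exp[(\frac12-o(1))d\ln d]$.

Let $R^d\leq d\ln d$. For $v\in P$ let $I_v$ be the indicator of $Rv\in\Vcal$, and put $p:=\Ee I_v=e^{-R^d}$. For distinct $v,v'\in P$, the set $B(Rv,R)\cap B(Rv',R)$ lies in a ball of radius $R\cos(\theta/2)$. Its $\mu$-measure is therefore at most
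$$ \omega:=d\ln d\cdot e^{-(\ln^2d)/8}=o(1/d). $$
It follows that $p^2\leq\Ee I_vI_{v'}\leq p^2e^\omega$.

For the diameter, take $R^d=(\frac14-\eps)d\ln d$. We have $\Ee I_vI_{-v}=p^2$, and $\Ee I_vI_{-v}I_{v'}I_{-v'}\leq p^4e^{4\omega}$ when $v'\neq\pm v$. Since $|P|p^2\to\infty$, Chebyshev's inequality shows that whp $\pm Rv\in\Vcal$ for some $v$. Hence $\diam(\Vcal)\geq2R$ whp.

For the outradius, take $R^d=(\frac12-\eps)d\ln d$ and let $X:=\sum_vI_v$. Then $\Ee X\geq\exp[(\eps-o(1))d\ln d]$. Using $\sum_{v\in P}v=0$, we see that both $\Var X$ and $\Ee\norm{\sum_vI_vv}^2$ are at most
$$ \Ee X+(e^\omega-1)(\Ee X)^2=o(1/d)\cdot(\Ee X)^2. $$
So whp $X\geq\Ee X/2$, and $\bar v:=X^{-1}\sum_vI_vv$ satisfies $\norm{\bar v}^2=\oP(1/d)$. For every $c\in\eR^d$,
$$ \max_{x\in\Vcal}\norm{x-c}^2\geq\frac1X\sum_vI_v\norm{Rv-c}^2\geq R^2(1-\norm{\bar v}^2). $$
Thus $\outr(\Vcal)^d\geq(1-\oP(1))R^d$.

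We have shown that $\outr(\Vcal)^d/(d\ln d)\to\frac12$ and $(\frac12\diam(\Vcal))^d/(d\ln d)\to\frac14$ in probability. Taking $d$-th roots gives the two formulas.
\end{proofof}

\subsection{Systems of Gaussian inequalities}

\begin{lemma}\label{lem:gauss}
Let $(b_i)$ be a random, finite or infinite, sequence of non-zero reals. Let $G_i\in\eR^m$ and $g_i\in\eR$ be standard Gaussians, independent of each other and of $(b_i)$. Suppose that almost surely
$$ f(\tau):=\sum_i(g_i-\tau b_i)_+^2<\infty\quad\text{for all }\tau>0, $$
and put $F:=\inf_{\tau>0}f(\tau)$. Then there is a random non-negative integer $K$ such that $F$ has the law $\chi^2_K$ and
$$ \Pee(K\leq m-1)\leq\Pee\big(\exists q\in\eR^m:\ip{G_i}{q}\leq b_i\text{ for all }i\big)\leq\Pee(K\leq m). $$
\end{lemma}

\begin{proof}
By conditioning we may assume that $b=(b_i)$ is deterministic. If all $b_i$ are positive, then $q=0$ is a solution and $F=0$, so $K=0$ works. Assume therefore that $b_1<0$.

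Suppose first that $b$ has finite length $n$. The polyhedral cone
$$ C:=\{v\in\eR^n: v\leq\tau b\text{ coordinatewise for some }\tau\geq0\} $$
is not a subspace, and $\dist(g,C)^2=F$. Take $K$ from Lemma~\ref{lem:conic}. If $n\leq m$, the system is almost surely solvable and $K\leq m$, so the claim holds.

If $n>m$, let $G$ be the matrix with rows $G_i$. Its range $L$ is a uniformly random $m$-dimensional subspace. A solution $q$ gives a non-zero point $Gq$ of $L\cap C$. Conversely, suppose that $0\neq Gq\leq\tau b$. If $\tau>0$, then $q/\tau$ is a solution. If $\tau=0$, then the cone $\{q:Gq\leq0\}$ is non-trivial. As the rows are in general position, it contains a point with $Gq<0$ in every coordinate, and a large multiple of that point is a solution. So Lemma~\ref{lem:conic} gives the claim.

Now let $b$ be infinite, and let $f_n,F_n,K_n$ belong to its first $n$ terms. Since $b_1<0$, the minimizers of $f_n$ on $[0,\infty)$ are bounded. Every limit point $\tau$ of them satisfies $f(\tau)\leq\lim F_n$, and it is positive because $f(0)=\infty$ almost surely. Hence $F_n\uparrow F$. From $\Ee e^{-sF_n}=\Ee(1+2s)^{-K_n/2}$ we see that $K_n$ converges in law to some $K$, and that $F$ has the law $\chi_K^2$. Almost surely some finite subsystem has a bounded solution set. By compactness, the system is then solvable if and only if all its finite subsystems are. So the two inequalities pass to the limit.
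\end{proof}

\subsection{The support function and the mean width}

\begin{proofof}{Proposition~\ref{prop:support}}
We first represent $\Zcal$ as a Gaussian scale mixture. Let $\xi$ be standard normal. Let $(T_i)$ be a Poisson process on $(0,\infty)$ with $t^d/\Ee\xi_+^d$ expected points in $(0,t)$, and mark it with independent standard Gaussian vectors $G_i\in\eR^d$. The points $z_i:=2T_iG_i/\norm{G_i}^2$ form an isotropic Poisson process whose mean number of points in $B(0,r)$ is proportional to $r^d$. It is therefore homogeneous. Moreover,
$$ H_{z_i}=\{x:\ip{G_i}{x}\leq T_i\}. $$
The mean number of $i$ with $x\notin H_{z_i}$ is $\norm x^d$, so the intensity is $1/\kappa_d$. We may thus take $\Zcal=\{z_i\}$.

For $t>0$, we have $h(u)\geq t$ if and only if $tu+q\in\Vcal$ for some $q\in u^\perp$. This is a system as in Lemma~\ref{lem:gauss}, with $m=d-1$ and $b_i=T_i-t\ip{G_i}{u}$.

To find the law of $f(\tau)$, write $\tau=\sqrt{d/y}\,/\,t$ with $y>0$, and put $R^2:=t^2(1+y/d)$. Then $g_i-\tau b_i=\tau(R\xi_i-T_i)$ for independent standard normals $\xi_i$. The number of $i$ with $T_i<R\xi_i$ is Poisson with mean $R^d$. For such an $i$, the variable $\xi_i^2$ has the law $\chi^2_{d+1}$, and $T_i/(R\xi_i)$ is independent of it and distributed as $e^{-\Gamma_1/d}$. Hence
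\begin{equation}\label{eq:compound}
f(\tau)\overset{d}{=}\Big(1+\frac dy\Big)\sum_{j=1}^{N}X_j,\qquad N\sim\text{Poisson}\big(t^d(1+y/d)^{d/2}\big),
\end{equation}
where the $X_j$ are independent copies of $X:=\chi^2_{d+1}\cdot(1-e^{-\Gamma_1/d})^2$. Here $\Ee X=2/(d+2)$, and each moment of $dX$ is bounded in $d$. So if $t=t_de^{a/d}$, with $a\in\eR$ and $y>0$ fixed, then
\begin{equation}\label{eq:mean}
\frac{\Ee f(\tau)}{d}\to e^a\cdot\frac2y\,e^{y/2-1},\qquad\text{and each cumulant of $f(\tau)$ is }O(d).
\end{equation}
The limit has its unique minimum $e^a$ at $y=2$.

Take $a=\eps$. Since $f$ is convex as a function of $y^{-1/2}$, Lemma~\ref{lem:convex} gives $F/d\to e^\eps$ in probability. On the other hand,
$$ \Pee(K\leq d-1)\cdot\Pee(\chi^2_{d-1}\leq e^{\eps/2}d)\leq\Pee(F\leq e^{\eps/2}d). $$
So $\Pee(K\leq d-1)\to0$, which proves the first claim.

For the second claim let $t=t_de^{-x/d}$. As $\Pee(\chi^2_{d-1}\geq d-1)\geq1/3$, we have for every $\tau>0$
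\begin{equation}\label{eq:lowertail}
\Pee(h(u)<t)\leq\Pee(K\geq d-1)\leq3\,\Pee(F\geq d-1)\leq3\,\Pee(f(\tau)\geq d-1).
\end{equation}
Take $x=\eps$ and $y=2$. By~\eqref{eq:mean}, $\Ee f(\tau)=(e^{-\eps}+o(1))d$ and the $34$th central moment of $f(\tau)$ is $O(d^{17})$. So~\eqref{eq:lowertail} is $O(d^{-17})$. By monotonicity in $x$, this deals with the range $\eps\leq x\leq4\ln d$.

For $4\ln d\leq x\leq\eta d$ take $y=x$. Then $\Ee N\leq de^{-x/2}\leq e^{-x/4}$, so $\Pee(N\geq20)\leq e^{-5x}$. If $N<20$ and the right-hand side of~\eqref{eq:compound} is at least $d-1$, then some $X_j$ with $j<20$ is at least $x/50$. Since $X\leq\chi^2_{d+1}\Gamma_1^2/d^2$,
$$ \Pee(X\geq x/50)\leq\Pee(\chi^2_{d+1}>2d)+e^{-\sqrt{xd}/10}\leq2e^{-5x}, $$
provided that $\eta$ is a sufficiently small absolute constant. So~\eqref{eq:lowertail} is $O(e^{-5x})=O(d^{-4}e^{-4x})$, uniformly in this range.
\end{proofof}

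\begin{proofof}{\eqref{eq:meanw}}
By isotropy, $\Ee|\meanw(\Vcal)-2t_d|\leq2\,\Ee|h(u)-t_d|$. We show that the latter is $o(1/d)$.

Let $Y:=d\ln(t_d/h(u))$. Then $d(t_d-h(u))_+\leq t_d\min(Y_+,d)$, and Proposition~\ref{prop:support} gives
$$ \Ee\min(Y_+,d)\leq\eps+o(1)\int_\eps^{\eta d}e^{-4x}\,\mathrm dx+o(1)\,de^{-4\eta d}=\eps+o(1) $$
for every $\eps>0$.

By the same proposition, $d(h(u)-t_d)_+\to0$ in probability. Concavity of the $d$-th root gives $d(\Gamma_d^{1/d}-t_d)\leq d^{1/d}\,\Gamma_d/d$. So by Lemma~\ref{lem:gamma}, $d(h(u)-t_d)_+$ is bounded in $L^2$, and its expectation tends to zero too.
\end{proofof}

\subsection{The inradius}

Fix $y\in\eR$ and define $r$ by $(2r)^d=(d/e)(1+y/\sqrt d)$. Then
$$ r=\frac12+\frac{\ln d-1}{2d}+\frac{y/2+o(1)}{d^{3/2}}. $$
To prove~\eqref{eq:inr} we must show that $\Pee(\inr(\Vcal)\geq r)\to\Pee(\xi\geq y/2)$, where $\xi$ is standard normal.

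The ball $B(p,r)$ lies in $H_z$ if and only if $\ip{\hat z}{p}+r\leq\norm z/2$. Substituting $q=dp/r$, we find that $\inr(\Vcal)\geq r$ if and only if the system
\begin{equation}\label{eq:spheresystem}
\ip{\hat z}{q}\leq s_z:=d\Big(\frac{\norm z}{2r}-1\Big)\qquad(z\in\Zcal)
\end{equation}
is solvable. The $s_z$ form a Poisson process on $\eR$ with intensity
$$ \nu(s):=(2r)^d(1+s/d)_+^{d-1}, $$
and the $\hat z$ are independent uniform marks.

The normals in~\eqref{eq:spheresystem} are not Gaussian, so we compare with two Gaussian systems. Put $\ell:=\ln^2d$ and $\delta:=d^{-3/4}$, and let
$$ \nu^+:=(1+\delta)\nu,\qquad\nu^-:=(1-\delta)\nu\cdot1_{[-\ell,\ell]}. $$
Let $p^\pm$ be the probability that the system of Lemma~\ref{lem:gauss} is solvable, when $m=d$ and $(b_i)$ is a Poisson process with intensity $\nu^\pm$.

\begin{lemma}\label{lem:compare}
We have $p^+-o(1)\leq\Pee(\inr(\Vcal)\geq r)\leq p^-+o(1)$.
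\end{lemma}

\begin{proof}
Let $W:=\norm{G_1}/\Ee\norm{G_1}$. Then $\Ee W=1$, and $\Pee(|W-1|>x)\leq2e^{-cdx^2}$ for an absolute constant $c>0$ by Gaussian concentration. Divide the $i$-th Gaussian inequality by $\norm{G_i}$ and rescale $q$. This produces a system of the form~\eqref{eq:spheresystem}, with independent uniform normals, whose right-hand sides form a Poisson process with intensity
$$ \tilde\nu^\pm(s):=\Ee\left[W\nu^\pm(sW)\right]. $$

For $s>-d$ consider
$$ \phi_s(a):=\frac{a\,\nu(sa)}{\nu(s)}=a\Big(1+\frac{s(a-1)}{d+s}\Big)_+^{d-1}\qquad(a>0). $$
If $s\geq0$, then $\phi_s$ is convex, so $\Ee\phi_s(W)\geq\phi_s(1)=1$. If $|s|\leq2\ell$, then $|\phi_s''(a)|=O(\ell^2(1+a)e^{4\ell|a-1|})$. Taylor's formula at $a=1$ then gives $\Ee\phi_s(W)=1+O(\ell^2/d)=1+o(\delta)$, uniformly in $s$. Consequently,
$$ \tilde\nu^+\geq\nu\ \text{ on }[-\ell,\infty),\qquad\tilde\nu^-\leq\nu\ \text{ on }[-2\ell,2\ell]. $$
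The mass of $\nu$ on $(-\infty,-\ell)$ is $O(de^{-\ell})=o(1)$. The mass of $\tilde\nu^-$ outside $[-2\ell,2\ell]$ is $O(de^\ell)\cdot\Pee(W<1/2)=o(1)$. We can therefore couple the systems so that, whp, \eqref{eq:spheresystem} is a subsystem of the one for $\nu^+$ and contains the one for $\nu^-$.
\end{proof}

\begin{proofof}{\eqref{eq:inr}}
By Lemma~\ref{lem:compare} it suffices to show that $p^\pm\to\Pee(\xi\geq y/2)$. We treat both signs together. Let $f,F,K$ be as in Lemma~\ref{lem:gauss}.

The $k$-th cumulant of $f(\tau)$ is $\int\Ee(\xi-\tau b)_+^{2k}\,\nu^\pm(b)\,\mathrm db$. For $|b|\leq\ell$ we have $(1+b/d)^{d-1}=e^b(1+O(\ell^2/d))$. The range $|b|>\ell$ contributes less than any power of $d$, since $(1+b/d)_+^{d-1}\leq e^{b(d-1)/d}$. Moreover,
$$ \int_\eR\Ee(\xi-\tau b)_+^j\,e^b\,\mathrm db=j!\,\tau^je^{1/(2\tau^2)}. $$
For fixed $\tau>0$ it follows that each cumulant of $f(\tau)$ is $O(d)$, and that
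$$ \Ee f(\tau)=(d+y\sqrt d)\,\psi(\tau)+o(\sqrt d),\qquad\text{where }\psi(\tau):=2\tau^2e^{1/(2\tau^2)-1}. $$
The same estimates apply to $f'(\tau)=-2\sum_ib_i(g_i-\tau b_i)_+$. They give $\Ee f'(\tau)=(d+y\sqrt d)\psi'(\tau)+o(\sqrt d)$ and $\Var f'(\tau)=O(d)$.

The function $\psi$ has its unique minimum at $\tau_*=1/\sqrt2$, and $\psi(\tau_*)=1$. There
$$ \Var f(\tau_*)\sim\frac de\cdot4!\,\tau_*^4\,e=6d. $$
By the method of cumulants, $(f(\tau_*)-d)/\sqrt d$ converges in law to $\mathcal N(y,6)$. Since $\psi'(\tau_*)=0$, the sequence $f'(\tau_*)/\sqrt d$ is tight. By convexity and Lemma~\ref{lem:convex}, for each $\gamma>0$ we have whp
$$ f(\tau_*)-\gamma|f'(\tau_*)|\leq F\leq f(\tau_*). $$
Hence $(F-d)/\sqrt d$ also converges in law to $\mathcal N(y,6)$.

As $F$ has the law $\chi^2_K$, it follows first that $K/d\to1$ in probability. The central limit theorem for $\chi^2_k$, applied conditionally on $K$, then gives for each real $\theta$
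$$ \Ee e^{i\theta(F-d)/\sqrt d}=e^{-\theta^2}\,\Ee e^{i\theta(K-d)/\sqrt d}+o(1). $$
So $(K-d)/\sqrt d$ converges in law to $\mathcal N(y,4)$. By Lemma~\ref{lem:gauss}, $p^\pm\to\Pee(y+2\xi\leq0)=\Pee(\xi\geq y/2)$.
\end{proofof}

\subsection{Local minima of the width}

This subsection is deterministic. Its one lemma shows, in particular, that the body $Q$ below has width at least $3/2$.

\begin{lemma}\label{lem:det}
Let $m\geq1$, let $A\subseteq\eR^d\setminus\{0\}$ be finite, and put $Q:=\bar B(0,1)\cap\bigcap_{z\in A}H_z$. Suppose that
\begin{enumerate}
\item $D(I)\geq1$ for all $I\subseteq A$ with $|I|\leq2m$, and
\item no point of $Q$ lies on more than $m$ of the hyperplanes $\partial H_z$ with $z\in A$.
\end{enumerate}
Let $0<\eps\leq1/100$, and let $u$ be a local minimizer of $w(\cdot,Q)$ on $S^{d-1}$ with $w(u,Q)\leq3/2+\eps$. Then $w(u,Q)\geq 3/2$, and $u=\pm\hat z$ for some $z\in A$ with $\norm z\leq1+4\eps$.
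\end{lemma}

\begin{proof}
{\em Step 1: optimality conditions.} The function $w(\cdot,Q)$ is the support function of $Q-Q$. Let $\Phi$ be the face of $Q-Q$ in direction $u$. For $v\perp u$, the one-sided derivative of $w(\cdot,Q)$ at $u$ in direction $v$ is $\max_{x\in\Phi}\ip xv$, and this is non-negative. By separation, $\Phi$ meets the line $\eR u$. So there are maximizers $x^\pm$ of $\ip{\pm u}{\cdot}$ on $Q$ of the form
$$ x^+=tu+y,\qquad x^-=-su+y,\qquad y\perp u,\qquad t+s=w(u,Q). $$
Put $q:=\norm y$. Replacing $u$ by $-u$ if necessary, we assume that $t\leq s$. All points of $A$ have norm at least one, so $Q\supseteq B(0,1/2)$ and $1/2\leq t\leq0.76$.

By the Karush-Kuhn-Tucker conditions,
\begin{equation}\label{eq:kkt}
u=\sum_{z\in S^+}a_zz+a_0x^+,\qquad-u=\sum_{z\in S^-}b_zz+b_0x^- .
\end{equation}
Here $S^\pm\subseteq\{z\in A:x^\pm\in\partial H_z\}$, the coefficients $a_z,b_z$ are positive, and $a_0,b_0\geq0$. Moreover, $a_0=0$ unless $\norm{x^+}=1$, and $b_0=0$ unless $\norm{x^-}=1$. The set $S^+$ is non-empty because $t<1$.

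The sets $S^+$ and $S^-$ are disjoint. Indeed, a common element $z$ would satisfy $\ip z{x^+}=\ip z{x^-}$, so $z\perp u$. By~\eqref{eq:kkt}, for small $\tau>0$ the points $x^\pm$ would also maximize $\ip{\pm(u+\tau z)}{\cdot}$ on $Q$. The width in the direction of $u+\tau z$ would then be $w(u,Q)/\norm{u+\tau z}<w(u,Q)$, a contradiction.

If $S^-=\emptyset$, then $x^-=-u$. So $s=1$, $x^+=tu$, $a_0=0$ and $t\leq1/2+\eps$. Since $3t^2<1$, inequality~\eqref{eq:onsphere} shows that $S^+$ consists of a single point $z$. Then $u=\hat z$ and $\norm z=2t$, and we are done. From now on $S^-\neq\emptyset$.

\medskip\noindent{\em Step 2: reduction to the plane.} Let
$$ \alpha:=\sum_{z\in S^+}a_z,\qquad\beta:=\sum_{z\in S^-}b_z,\qquad z^+:=\frac1\alpha\sum_{z\in S^+}a_zz,\qquad z^-:=\frac1\beta\sum_{z\in S^-}b_zz. $$
By~\eqref{eq:kkt},
\begin{equation}\label{eq:zpm}
\alpha z^+=(1-a_0t)u-a_0y,\qquad\beta z^-=-(1-b_0s)u-b_0y.
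\end{equation}
Our two assumptions give $D(S^+\cup S^-)\geq1$, so $z^+$ and $z^-$ are linearly independent. Hence $q>0$, and $a_0,b_0$ are not both zero. Since $\norm{x^+}\leq\norm{x^-}$, it follows that $\norm{x^-}=1$, that is, $s^2+q^2=1$. We claim that
\begin{equation}\label{eq:key}
\norm{z^+-x^+}\cdot\norm{z^--x^-}\leq D(z^+,z^-)\cdot\norm{x^+}^{|S^+|}.
\end{equation}

Let $\pi$ be the orthogonal projection onto the orthogonal complement of the plane spanned by $u$ and $y$. This plane contains $x^\pm$ and $z^\pm$. Choose one element of $S^\pm$, let $c^\pm>0$ be its weight in the average $z^\pm$, and let $R^\pm$ list the remaining elements of $S^\pm$. Replacing the chosen elements by $z^\pm$, we get
$$ c^+c^-\leq c^+c^-D(S^+\cup S^-)=D(z^+,z^-,R^+,R^-)\leq D(z^+,z^-)\,D(\pi R^+)\,D(\pi R^-). $$
Now make the same replacement in the list $S^\pm-x^\pm$, whose vectors all have length $\norm{x^\pm}$. This gives
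$$ c^\pm\norm{x^\pm}^{|S^\pm|}\geq c^\pm D(S^\pm-x^\pm)=D(z^\pm-x^\pm,R^\pm-x^\pm)\geq\norm{z^\pm-x^\pm}\,D(\pi R^\pm). $$
Together these inequalities prove~\eqref{eq:key}.

We also need bounds on the multipliers. The inner product of the second equation in~\eqref{eq:kkt} with $x^-$ is $s-b_0=\frac12\sum_{z\in S^-}b_z\norm z^2$. Call this number $g$. Since $\norm z\geq1$, and by convexity of the squared norm,
\begin{equation}\label{eq:mult}
g\geq\beta/2\qquad\text{and}\qquad2\beta g\geq\norm{\beta z^-}^2=\norm{u+b_0x^-}^2=g^2+q^2 .
\end{equation}
The second inequality gives $\beta\geq q$, and the first then gives
\begin{equation}\label{eq:b0}
b_0\leq s-q/2 .
\end{equation}
Next, $s^2=1-q^2$ implies that
$$ (1-q)(g^2+q^2)-2gq(s-g)=\big(g\sqrt{1+q}-q\sqrt{1-q}\big)^2\geq0. $$
With~\eqref{eq:mult} this yields $(1-q)\beta\geq qb_0$, or equivalently
\begin{equation}\label{eq:ratio}
\frac{b_0}{b_0+\beta}\leq1-q .
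\end{equation}

\medskip\noindent{\em Step 3: the case $a_0>0$ is impossible.} In this case $\norm{x^+}=1$, so $t=s\leq0.76$ and $q>0.649$. The bound~\eqref{eq:b0} now applies to $a_0$ as well. Thus $a:=\max(a_0,b_0)$ satisfies $a\leq t-q/2<0.436$.

The vector $\alpha(z^+-x^+)=u-(a_0+\alpha)x^+$ has norm at least $\dist(u,\eR x^+)=q$. Likewise $\beta\norm{z^--x^-}\geq q$. By~\eqref{eq:zpm}, $\alpha\beta D(z^+,z^-)=q(a_0+b_0-2ta_0b_0)$. As $2ta<1$, inequality~\eqref{eq:key} gives
$$ q\leq a_0+b_0-2ta_0b_0\leq2a(1-ta). $$
This forces $a>0.32$, and hence $t\geq a+q/2>0.64$. But then
$$ q\leq2a(1-0.64a)\leq0.872\,(1-0.64\cdot0.436)<0.63, $$
a contradiction.

\medskip\noindent{\em Step 4: the case $a_0=0$.} Now $z^+=ru$ with $r=1/\alpha$, and $D(z^+,z^-)=rb_0q/\beta$. The component of $z^--x^-$ orthogonal to $u$ has length $(b_0+\beta)q/\beta$. Writing $\rho:=\norm{x^+}\leq1$, we obtain from~\eqref{eq:key} and~\eqref{eq:ratio} that
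\begin{equation}\label{eq:caseB}
\norm{ru-x^+}\leq r(1-q)\rho^{|S^+|}.
\end{equation}

Suppose that $|S^+|\geq2$. Then $\rho^2\geq1/3$ by~\eqref{eq:onsphere}. Since $\norm{ru-x^+}\geq\dist(ru,\eR x^+)=rq/\rho$, inequality~\eqref{eq:caseB} gives
$$ q\leq(1-q)\rho^3. $$
In particular $q\leq1/2$, so that $1-s=q^2/(1+s)\leq0.54q^2$. Hence $t\leq1.51-s\leq0.51+0.54q^2$ and
$$ \tfrac13\leq\rho^2=t^2+q^2\leq0.261+1.63q^2. $$
This shows that $q\in[0.21,0.5]$. The convex function $0.261/q+1.63q$ is below $1.6$ at both ends of this interval, so $\rho^2\leq1.6q$. Therefore
$$ 1\leq\frac{(1-q)\rho^3}{q}\leq1.6^{3/2}\sqrt q\,(1-q)\leq1.6^{3/2}\cdot\frac{2}{3\sqrt3}<0.8, $$
a contradiction.

So $S^+=\{z\}$, where $z=ru$. As $x^+\in\partial H_z$, we have $r=2t$ and $\norm{z-x^+}=\rho$. Thus~\eqref{eq:caseB} reads $2t(1-q)\geq1$. Using $q(1-q)\leq1/4$, we find
$$ t-\frac12\geq\frac{q}{2(1-q)}\geq2q^2\geq2(1-s). $$
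It follows that $\eps\geq t+s-\frac32\geq\frac12(t-\frac12)\geq0$. So $w(u,Q)\geq 3/2$, $u=\hat z$ and $\norm z=2t\leq1+4\eps$.
\end{proof}

\subsection{The width}

We first check that small sets of Poisson points span enough volume. The computation is the one used for counting faces in~\cite{IKM}.

\begin{lemma}\label{lem:volumes}
For fixed $k\geq1$ and $0<\rho<1$, whp every $k$-element set $I\subseteq\Zcal\cap\bar B(0,2)$ has $D(I)\geq\rho$.
\end{lemma}

\begin{proof}
Let $\bar B_k$ be the closed ball of radius two about the origin in $\eR^k$. By the Mecke formula and the linear Blaschke-Petkantschin formula~\cite[Theorem 7.2.1]{SW}, the expected number of ordered $k$-tuples violating the claim is
$$ \prod_{j=0}^{k-1}\frac{(d-j)\kappa_{d-j}}{(k-j)\kappa_{k-j}\,\kappa_d}\cdot\int_{(\bar B_k)^k}1_{\{D<\rho\}}\,D^{d-k}\leq d^{O(1)}\rho^{d-k}=o(1). $$
\end{proof}

\begin{lemma}\label{lem:facet}
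For every fixed $\eta>0$, whp each minimizer of $w(\cdot,\Vcal)$ is of the form $\pm\hat z$, where $z\in\Zcal$, $\norm z\leq1+\eta$ and $h(\hat z)=\norm z/2$.
\end{lemma}

\begin{proof}
Let $\eps:=\min(\eta/4,10^{-3})$ and $\rho:=1-\eps/10$. Fix $m\geq1$ with $\rho^{-m}>m+2$, and put
$$ \Vcal':=\rho^{-1}\Vcal,\qquad A:=\rho^{-1}\Zcal\cap\bar B(0,2),\qquad Q:=\Vcal'\cap\bar B(0,1)=\bar B(0,1)\cap\bigcap_{z\in A}H_z . $$
By Lemma~\ref{lem:volumes}, whp $D(I)\geq\rho^{1-|I|}\geq1$ for all non-empty $I\subseteq A$ with $|I|\leq2m$. By~\eqref{eq:onsphere} and the choice of $m$, no point of $Q$ then lies on $m+1$ of the hyperplanes. So Lemma~\ref{lem:det} applies.

By Lemma~\ref{lem:upper}, $\max_{x\in\Vcal}\norm x\leq1+\oP(1)$. Also $\norm{Z_1}=1+\oP(1)$ and $h(\hat Z_1)\leq\norm{Z_1}/2$. Hence we may assume as well that
$$ \Vcal'\subseteq B(0,1+\eps)\qquad\text{and}\qquad\width(\Vcal')<3/2+\eps. $$

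Let $u_*$ minimize $w(\cdot,\Vcal')$. It lies in the open set $\{u\in S^{d-1}:w(u,Q)<3/2+\eps\}$. Let $C$ be its connected component in this set. On the boundary of $C$ we have $w(\cdot,Q)=3/2+\eps$, so $w(\cdot,Q)$ has a local minimizer in $C$. Replacing $u_*$ by $-u_*$ if necessary, we conclude from Lemma~\ref{lem:det} that $C$ contains $\hat z$ for some $z\in A$ with $r:=\norm z\in[1,1+4\eps]$. We will show that $u_*=\hat z$.

Every other $z'\in A$ has distance $D(z,z')/r\geq1/r$ from the line $\eR z$. This has two consequences. First, $-\hat z/r\in Q$. Second, $z/2+v/4\in Q$ for every unit vector $v\perp z$, because this point has norm below $0.6$ and distance at least $1/r-1/4>0.7$ from each $z'$. So for $u=\hat z\cos\theta+v\sin\theta$ with $\theta=1/10$ we have
$$ w(u,Q)\geq\Big(\frac r2+\frac1r\Big)\cos\theta+\frac14\sin\theta\geq\Big(\frac32-2\eps\Big)\cos\theta+\frac14\sin\theta>1.51 . $$
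Since $C$ is connected, the angle between $u_*$ and $\hat z$ is less than $1/10$.

Let $x=-s\hat z+y$, with $y\perp z$, maximize $\ip{-\hat z}{\cdot}$ on $\Vcal'$. Then $s\geq1/r\geq1-4\eps$, so
$$ \norm y^2\leq(1+\eps)^2-(1-4\eps)^2\leq10\eps\leq1/100. $$
Because $z/2\in\Vcal'\subseteq H_z$, we have $w(\hat z,\Vcal')=r/2+s<1.6$. Now let $u=\hat z\cos\theta+v\sin\theta$ with $0<\theta<1/10$. Testing with the points $z/2+v/4$ and $x$ gives
$$ w(u,\Vcal')\geq w(\hat z,\Vcal')\cos\theta+\Big(\frac14-\frac1{10}\Big)\sin\theta\geq w(\hat z,\Vcal')-0.8\,\theta^2+0.15\sin\theta>w(\hat z,\Vcal'). $$
Hence $u_*=\hat z$, and $\rho z$ is the required point of $\Zcal$.
\end{proof}

It remains to decide which of these exponentially many directions is the best one.

\begin{proofof}{Theorem~\ref{thm:direction} and \eqref{eq:width}}
Let $\eta$ be the constant of Proposition~\ref{prop:support}, and fix $\eps>0$ and $M\geq1$. For $r>0$ put
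$$ x(r):=\eps+\tfrac13\max\big(0,\ln(r^d/M)\big). $$
Then $\eps\leq x(r)\leq\eta d$ for $r\leq1+\eta$.

Adding a point $z$ to $\Zcal$ does not change $h(-\hat z)$, since $H_z$ contains the half-space $\{\ip{\cdot}{z}\leq0\}$. So by the Mecke formula and Proposition~\ref{prop:support}, the expected number of $z\in\Zcal\cap\bar B(0,1+\eta)$ with $h(-\hat z)<t_de^{-x(\norm z)/d}$ is at most
$$ o(1)\int_0^\infty\min\big(1,(a/M)^{-4/3}\big)\,\mathrm da=o(1). $$
Similarly, the expected number of $z\in\Zcal$ with $\norm z^d\leq M$ and $h(-\hat z)\geq t_de^{\eps/d}$ is $o(1)$. We assume that there are no points of either kind, and that the conclusion of Lemma~\ref{lem:facet} holds.

Let $Z_2$ be the second nearest point of $\Zcal$ to the origin, and suppose that $\norm{Z_2}^d\leq M$. We always have $h(\hat Z_1)=\norm{Z_1}/2$, so
\begin{equation}\label{eq:Z1}
t_de^{-\eps/d}\leq w(\hat Z_1,\Vcal)-\frac{\norm{Z_1}}2\leq t_de^{\eps/d}.
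\end{equation}
The function $r\mapsto r/2+t_d(1-x(r)/d)$ is increasing, because $M\geq1$ and $t_d<3/2$. Hence every point $z\neq Z_1$ as in Lemma~\ref{lem:facet} satisfies
$$ w(\hat z,\Vcal)\geq\frac{\norm z}2+t_d\Big(1-\frac{x(\norm z)}d\Big)\geq\frac{\norm{Z_2}}2+t_d\Big(1-\frac\eps d\Big). $$
This exceeds $w(\hat Z_1,\Vcal)$ unless $d(\norm{Z_2}-\norm{Z_1})\leq5\eps$.

The numbers $\norm{Z_1}^d$ and $\norm{Z_2}^d$ are distributed as the first two points $E_1<E_2$ of a unit rate Poisson process on $(0,\infty)$. In particular, $d(\norm{Z_2}-\norm{Z_1})$ converges in law to $\ln(E_2/E_1)>0$. So the probability that $\pm\hat Z_1$ are not the only minimizers is at most
$$ \Pee(E_2>M)+\Pee\big(\ln(E_2/E_1)\leq5\eps\big)+o(1). $$
Letting $M\to\infty$ and $\eps\to0$ proves Theorem~\ref{thm:direction}. By~\eqref{eq:Z1} it also follows that
$$ \width(\Vcal)=\frac{\norm{Z_1}}2+t_d+\frac{\oP(1)}d=\frac32+\frac{\ln d-1+\frac12\ln(\norm{Z_1}^d)+\oP(1)}{d}. $$
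Since $-\ln(\norm{Z_1}^d)$ has the Gumbel law, this is~\eqref{eq:width}. The proof of Theorem~\ref{thm:main} is complete.
\end{proofof}

\section{Discussion and suggestions for further work}

The two limit laws have different origins. The fluctuations of the width come from a single Poisson point, the nearest neighbour of the nucleus. The largest inscribed ball touches $d+1$ facets, and its radius responds to a number of points of order $d$.

We have not obtained limit laws for the mean width, the diameter or the outradius. For these three parameters Theorem~\ref{thm:main} shows only that the fluctuations are $o(1/d)$. The mean width averages over many nearly independent directions, and we expect its fluctuations to be Gaussian and exponentially small in $d$. The diameter and the outradius are determined by maxima of convex functions over $\Vcal$, to which Lemma~\ref{lem:gauss} does not apply. A first step would be to find the next terms in the expansions of $\outr(\Vcal)^d$ and $(\frac12\diam(\Vcal))^d$.

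\end{document}
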